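\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Gg}{\mathbf{G}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\mods}[1]{\,(\mathrm{mod}\,{#1})}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\USp}{USp}

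\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Exponential sums, twisted multiplicativity and asymptotics of moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate asymptotically all positive moments of complete exponential sums with an indecomposable polynomial phase, other than a Dickson polynomial, over the squarefree moduli $q\leq x$ with no prime factor above $\sqrt{x}$. This determines the moments over all squarefree moduli up to explicit constants. The result comes from a mean value theorem for twisted-multiplicative functions, in which the threshold $\sqrt x$ is optimal. The proof uses monodromy groups and a random walk on pairs of Farey fractions.
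\end{abstract}

\maketitle

\section{Introduction}

For a fixed modulus, the average size of a complete exponential sum over its frequency is given by Deligne's equidistribution theorem. The average over the modulus, for a fixed frequency, is expected to be the same. We prove that the two averages agree asymptotically on a natural set of moduli of positive density.

\subsection{Moments of exponential sums with polynomials}

Let $f\in\Zz[X]$ have degree $d\geq 3$. Put
$$
W(a;q)=\frac{1}{\sqrt q}\sum_{n\mods q}e\Bigl(\frac{af(n)}{q}\Bigr)
$$
if $q$ is squarefree and coprime to $a$, and $W(a;q)=0$ otherwise. Suppose that $f$ is indecomposable, that is, not a composition of two polynomials of degree at least $2$. Kowalski and Soundararajan~\cite[Th.~1.1]{ks} proved that, for fixed $a\geq1$ and some $\gamma=\gamma(d)>0$,
\begin{equation}\label{eq-ks}
\sum_{q\leq x}|W(a;q)|^2\ll x(\log\log x)^{(d-1)^2},\qquad
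\sum_{q\leq x}|W(a;q)|\ll \frac{x}{(\log x)^{\gamma}}.
\end{equation}

Our aim is to obtain main terms. We call an indecomposable $f$ \emph{non-exceptional} unless it is linearly equivalent to $X^3$ or to a Dickson polynomial $D_d(X,c)$ of prime degree $d\geq5$. By a theorem of Fried~\cite{fried} (see~\cite[Prop.~3.3]{ks}), the polynomial $(f(X)-f(Y))/(X-Y)$ is then absolutely irreducible. This is the only property of $f$ that we need.

Fix $a\geq 1$. For real $\nu>0$, define the multiplicative function
$$
g_\nu(q)=\frac{1}{\varphi(q)}\sum_{b\mods q}|W(ab;q)|^{\nu}.
$$
We write $P^+(q)$ for the largest prime factor of $q$, and $\rho$ for the Dickman function.

\begin{theorem}\label{th-main}
Let $f\in\Zz[X]$ be non-exceptional of degree $d\geq 3$, let $a\geq1$, and let $0<\theta\leq 1/2$.
\par
\emph{(1)} For every real $\nu>0$, as $x\to+\infty$,
$$
\sum_{\substack{q\leq x\\ P^+(q)\leq x^{\theta}}}|W(a;q)|^{\nu}\sim
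\sum_{\substack{q\leq x\\ P^+(q)\leq x^{\theta}}}g_\nu(q).
$$
These sums, and the sums over all $q\leq x$, are of order $\frac{x}{\log x}\prod_{p\leq x}(1+g_\nu(p)/p)$.
\par
\emph{(2)} The product $\mathfrak S=\prod_p(1-1/p)(1+g_2(p)/p)$ converges to a positive number, and
$$
\sum_{\substack{q\leq x\\ P^+(q)\leq x^{\theta}}}|W(a;q)|^{2}\sim\rho(1/\theta)\,\mathfrak S x.
$$
Over all moduli, we have
\begin{equation}\label{eq-full}
1-\log 2+o(1)\leq \frac{1}{\mathfrak Sx}\sum_{q\leq x}|W(a;q)|^2\leq 1+d(d-2)\log 2+o(1).
\end{equation}
\end{theorem}

For generic $f$, every moment can be made explicit. Suppose that $f$ is Sidon--Morse in the sense of~\cite[Def.~1.8]{ks}; this holds for instance if the Galois group of $f'$ is the full symmetric group. Let $\kappa$ be the mean of $|\Tr|^\nu$ on $\USp_{d-1}$ if $f$ is symmetric Sidon--Morse, and on $\SU_{d-1}$ otherwise. Put
$$
\mathfrak S_\nu=\frac1{\Gamma(\kappa)}\prod_p\Bigl(1-\frac1p\Bigr)^{\kappa}\Bigl(1+\frac{g_\nu(p)}p\Bigr),
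\qquad
\Theta=\int_{1/2}^1(1-v)^{\kappa-1}\frac{dv}{v}.
$$

\begin{corollary}\label{cor-generic}
If $f$ is Sidon--Morse and $\nu>0$, then
\begin{align*}
\sum_{\substack{q\leq x\\ P^+(q)\leq \sqrt x}}|W(a;q)|^{\nu}&\sim(1-\kappa\Theta)\,\mathfrak S_\nu\, x(\log x)^{\kappa-1},\\
\sum_{q\leq x}|W(a;q)|^{\nu}&\leq\bigl(1-\kappa\Theta+(d-1)^\nu\Theta+o(1)\bigr)\mathfrak S_\nu\, x(\log x)^{\kappa-1}.
\end{align*}
\end{corollary}

\begin{remark}
(1) The expected formula over all moduli is $\sum_{q\leq x}|W(a;q)|^2\sim\mathfrak Sx$, and similarly for other $\nu$. We do not prove it. Section~\ref{sec-remark} isolates the missing estimate. Our bounds can nevertheless be very close to each other. For $f=X^3+X$ and $\nu=10$ we have $\kappa=42$, and for large $x$ the sum over \emph{all} $q\leq x$ equals $\mathfrak S_{10}\,x(\log x)^{41}$ with relative error less than $2\cdot10^{-11}$.
\par
(2) Corollary~\ref{cor-generic} also holds for Kloosterman sums to squarefree moduli; see Remark~\ref{rm-kl}.
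\end{remark}

\subsection{Mean values of twisted-multiplicative functions}

A function $V(b;q)$, defined for squarefree $q$ and invertible $b\mods q$, is \emph{twisted-multiplicative} if
$$
V(b;q)=\prod_{p\mid q}V\bigl(b\,\ov{q/p};p\bigr).
$$
A bar over an integer denotes its inverse to the relevant modulus. The sums $W(b;q)$ have this property. We write $V(q)=V(1;q)$ and
$$
g(q)=\frac1{\varphi(q)}\sum_{(b,q)=1}V(b;q),\qquad
\cM(x)=\frac{x}{\log x}\prod_{p\leq x}\Bigl(1+\frac{g(p)}p\Bigr).
$$
Both $V(q)$ and $g(q)$ are taken to be $0$ if $q$ is not squarefree.

\begin{definition}[Oscillating function]\label{def-osc}
Let $C\geq1$. A function $K\colon\Ff_p^\times\to\Cc$ is \emph{$C$-oscillating} if $|K|\leq1$, the mean of $K$ is zero, and one of the following holds:
\begin{enumerate}
\item[(i)] $K$ is a multiple of a non-trivial Dirichlet character.
\item[(ii)] There is a set $E\subset\Ff_p^\times$ with $|E|\leq C$ such that
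$$
\Bigl|\sum_{b\in\Ff_p^\times}K_1(u_1b)\cdots K_j(u_jb)\Bigr|\leq C^j\sqrt p
$$
whenever $j\geq1$, each $K_i$ is $K$ or $\ov K$, and the $u_i\in\Ff_p^\times$ satisfy $u_i/u_1\notin E$ for $i\geq2$.
\end{enumerate}
\end{definition}

\begin{definition}[Admissible function]
Let $B\geq 1$. A twisted-multiplicative function with $0\leq V(b;p)\leq B$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] There is $w>0$ such that, for all large $p$, we have $V(b;p)\geq w$ for at least three quarters of the $b\in\Ff_p^\times$.
\item[(A2)] For every $\eps_1>0$ there is an integer $C$ such that, for all large $p$, there are $C$-oscillating functions $K_1,\ldots,K_C$ for which
$$
\widetilde V(b;p)=g(p)+C\bigl(K_1(b)+\cdots+K_C(b)\bigr)
$$
is bounded by $2B$, and $|V(\cdot;p)-\widetilde V(\cdot;p)|$ has mean at most $\eps_1$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th-tm}
Let $V$ be twisted-multiplicative, with $0\leq V(b;p)\leq B$ for all $p$ and $b$.
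\par
\emph{(1)} For $x\geq2$ we have $\sum_{q\leq x}V(q)\ll\cM(x)$, with a constant depending only on $B$.
\par
\emph{(2)} If $V$ is admissible and $0<\theta\leq1/2$, then
$$
\sum_{\substack{q\leq x\\ P^+(q)\leq x^{\theta}}}V(q)\sim
\sum_{\substack{q\leq x\\ P^+(q)\leq x^{\theta}}}g(q)\asymp\cM(x).
$$
\par
\emph{(3)} There is an admissible $V$ for which this asymptotic formula fails for every $\theta>1/2$.
\end{theorem}

Part (1) removes the factor $(\log\log x)^B$ from~\cite[Th.~1.4]{ks}. With~\cite[Cor.~3.4]{ks}, it shows that the first sum in~\eqref{eq-ks} is $O(x)$ for the exceptional polynomials too. Its proof is standard, and the substance of the theorem is part (2).

\subsection{Short sums to almost all moduli}

The main ingredient is cancellation in sums whose length is an arbitrarily small power of the modulus. Fix $0<\delta<\alpha<\beta\leq1/100$, and put
$$
\eps=\alpha/10,\qquad L=\log x,\qquad I=(x^\alpha,x^\beta],\qquad J=(\exp(L^{1/4}),\exp(L^{1/2})].
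$$
An integer is \emph{rough} if it has no prime factor $\leq x^\delta$. The \emph{friable part} of a squarefree integer is the product of its prime factors $\leq x^\delta$.

\begin{theorem}\label{th-short}
For all $A,C\geq1$ there is an integer $k$ such that the following holds for large $x$. Let $K$ be twisted-multiplicative. Assume that each $K(\cdot;p)$ is bounded by $1$ and has mean zero, and that it is $C$-oscillating if $p>x^\delta$. Let $x^\alpha\leq U\leq x^\beta$, and let $\cU$ be the set of primes in a subinterval of $(U,2U]$. Then
$$
\sum_{rz\leq x/U}\Bigl|\sum_{\substack{\ell\in\cU\\ \ell\nmid r}}K(\ov{\ell z};r)\Bigr|\ll \frac{x}{L^A},
$$
where the sum is restricted to the pairs $(r,z)$ such that:
\begin{itemize}
\item $rz$ is squarefree, with friable part at most $x^{\eps}$;
\item $r>1$ and $P^+(r)\leq x^{1/2-\beta}$;
\item $z$ has at least one prime factor in $I$ and at least $k$ prime factors in $J$.
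\end{itemize}
The integer $k$ and the implied constant depend only on $\alpha,\beta,\delta,A,C$.
\end{theorem}

\subsection{Previous work}

Averages of absolute values of exponential sums over the modulus were first bounded by Hooley~\cite{hooley}. Fouvry and Michel~\cite{fm} brought in the monodromy groups computed by Katz, and~\eqref{eq-ks} refines their upper bounds.

For Kloosterman sums, Xi~\cite{xi} recently found the order of magnitude of every positive moment. Matching bounds also appear in the work of Jiang and Lau~\cite{jl}. Sono~\cite{sono} proved the upper bound for the first moment in short intervals. Our proof of Theorem~\ref{th-tm}\,(1), like his, follows the method of Erd\H os and Shiu~\cite{shiu}.

The upper bounds in~\cite{fm,ks,sono,xi} use the Weil bound at the large prime factors of $q$. Xi's lower bound uses the equidistribution of each large local factor separately. An asymptotic formula requires the joint distribution of all these factors, and we know of no earlier one for these moments.

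Several of our devices come from elsewhere. Lemma~\ref{lm-A2} is a Goursat--Kolchin--Ribet argument, as in Katz~\cite{katz-esde} and Fouvry, Kowalski and Michel~\cite{sop}. Splitting off a constant from a non-negative function, as we do in Section~\ref{sec-tm}, is Doeblin's idea from the theory of Markov chains. In Section~\ref{sec-walk}, the pairing of variables after the Cauchy--Schwarz inequality is the one used to refute random constraint problems of odd arity (see~\cite{aow}). The comparison of a return probability with a multiplicity is in the spirit of Sarnak and Xue~\cite{sx} and of Bourgain and Gamburd~\cite{bg}.

\subsection*{Outline of the paper}

Section~\ref{sec-tm} proves the first two parts of Theorem~\ref{th-tm}, assuming Theorem~\ref{th-short}. Section~\ref{sec-prelim} shows that $|W|^\nu$ is admissible, and Section~\ref{sec-main} deduces Theorem~\ref{th-main} and its corollary. Sections~\ref{sec-short} and~\ref{sec-walk} prove Theorem~\ref{th-short}. Section~\ref{sec-remark} discusses the remaining moduli and proves Theorem~\ref{th-tm}\,(3).

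We use the large sieve inequalities and the theorems of Bombieri--Vinogradov and Barban--Davenport--Halberstam in their usual forms~\cite[Ch.~7 and~17]{ik}. In a summation, $n\sim N$ means $N<n\leq2N$.

\section{Mean values of twisted-multiplicative functions}\label{sec-tm}

We need two standard estimates. The upper bound sieve gives
\begin{equation}\label{eq-sieve}
|\{n\leq y:\ n\equiv c\mods s,\ p\mid n\Rightarrow p>z\}|\ll\frac{y}{\varphi(s)\log z}
\end{equation}
for $(c,s)=1$ and $1<z\leq y/s$. Next, $p^{A/\log z}=1+O_A(\log p/\log z)$ for $p\leq z$. Rankin's method therefore gives
\begin{equation}\label{eq-rankin}
\sum_{\substack{s>y\\P^+(s)\leq z}}\frac{g(s)}s\ll_{A,B}\exp\Bigl(-A\frac{\log y}{\log z}\Bigr)\prod_{p\leq z}\Bigl(1+\frac{g(p)}p\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th-tm}\,(1)]
Write $q=sn$, where $s$ is the longest product of the smallest prime factors of $q$ that does not exceed $x^{1/3}$. Then $V(q)\leq B^{\omega(n)}V(\bar n;s)$. We sort $n$ into classes modulo $s$ and apply~\eqref{eq-sieve}. The terms where $n$ has no prime factor $\leq x^{1/6}$ contribute
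$$
\ll\frac{x}{\log x}\sum_{s\leq x^{1/3}}\frac{g(s)}s\leq\cM(x).
$$
Otherwise the least prime factor of $n$ lies in $(x^{1/(i+1)},x^{1/i}]$ for some $i\geq6$. Then $s>x^{1/6}$ and $P^+(s)\leq x^{1/i}$. By~\eqref{eq-sieve} and~\eqref{eq-rankin}, these terms contribute $\ll iB^{i+1}e^{-Ai/6}\cM(x)$. We take $e^{A/6}=2B$ and sum over $i$.
\end{proof}

This bound is uniform, so it applies to functions that depend on $x$. In particular, for fixed $0<\beta\leq1/4$ and large $x$,
\begin{equation}\label{eq-edge}
\sum_{x^{1/2-\beta}<p\leq x^{1/2+\beta}}\ \sum_{\substack{m\leq x/p\\p\nmid m}}\bigl(V(\bar p;m)+g(m)\bigr)\ll_B\beta\cM(x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th-tm}\,(2)]
We first check the order of the main term. By~\eqref{eq-rankin}, if $\delta$ is small then the sum of $g(s)/s$ over $s\leq\sqrt x$ with $P^+(s)\leq x^\delta$ is $\gg_\delta\prod_{p\leq x}(1+g(p)/p)$. For each such $s$, the prime number theorem provides $\gg x/(sL)$ integers $n\leq x/s$ that are products of $\lceil2/\theta\rceil$ distinct primes in $(x^\delta,x^\theta]$. These satisfy $g(n)\gg1$ by (A1). So the main term is $\asymp\cM(x)$.

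It remains to show that the two sums differ by $o(\cM(x))$. By~\eqref{eq-edge} we may assume that $\theta<1/2$.

\textbf{Step 1: parameters.} Let $\eta>0$ and $\beta=\min(\theta,1/2-\theta,1/100)$. Choose $\alpha<\beta$ with $(\alpha/\beta)^{w/4}\leq\eta$, and then $\delta<\eps=\alpha/10$ with $e^{-\eps/\delta}\leq\eta$. Let $\cQ$ be the set of squarefree $q\leq x$ with $P^+(q)\leq x^\theta$ and friable part at most $x^\eps$.

Multiply $V(\cdot;p)$ by $p^{1/(\delta L)}\leq e$ for each $p\leq x^\delta$, and apply part (1). This shows that the moduli with friable part larger than $x^\eps$ contribute $\ll_B\eta\cM(x)$. The same holds for $g$. It therefore suffices to prove that
\begin{equation}\label{eq-goal}
\sum_{q\in\cQ}(V(q)-g(q))\ll_B\eta\cM(x)
\end{equation}
for large $x$.

\textbf{Step 2: approximation at the large primes.} Define a twisted-multiplicative function $\widetilde V$ by (A2) for $p>x^\delta$, and by $\widetilde V(\cdot;p)=V(\cdot;p)$ otherwise. If $q\in\cQ$ has friable part $s$, then
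$$
|V(q)-\widetilde V(q)|\leq(2B)^{1/\delta}\sum_{q=spn}V(\ov{pn};s)\,\bigl|V(\ov{sn};p)-\widetilde V(\ov{sn};p)\bigr|.
$$
For fixed $s$ and $p$, the summand depends only on $n\mods{sp}$. Moreover $n$ is rough and $x/(sp)^2\geq x^{2\beta-2\eps}\geq x^\delta$. By~\eqref{eq-sieve}, the sum over $q\in\cQ$ is
$$
\ll_{B,\delta}\frac xL\sum_{s\leq x^\eps}\frac{g(s)}s\sum_{x^\delta<p\leq x}\frac{\eps_1}p\ll_{B,\delta}\eps_1\cM(x).
$$
We fix $\eps_1$ so small that this is at most $\eta\cM(x)$ and that $\eps_1\log(1/\delta)\leq1$. We may then replace $V$ by $\widetilde V$ in~\eqref{eq-goal}. This also fixes $C$, which we may assume to be at least $B$.

\textbf{Step 3: marked primes.} Let $w_p=w$ for $p\in I\cup J$ and $w_p=0$ otherwise, and put $w_h=\prod_{p\mid h}w_p$. Let $X$ be either $\widetilde V$ or $g$, and define a twisted-multiplicative function by $X^\flat(b;p)=X(b;p)-w_p$. Then
\begin{equation}\label{eq-mark}
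X(q)=\sum_{h\mid q}w_hX^\flat(\bar h;q/h).
\end{equation}
The function $|V-w|-V$ equals $-w$ where $V\geq w$, and is at most $w$ elsewhere. By (A1), the mean of $|X^\flat(\cdot;p)|$ is therefore at most $g(p)-w/2$ for $p\in J$, and at most $g(p)-w/2+\eps_1$ for $p\in I$.

Let $k$ be a fixed integer, chosen below. Write $\omega_I(h)$ and $\omega_J(h)$ for the numbers of prime factors of $h$ in $I$ and in $J$. Call $h$ \emph{good} if $\omega_I(h)\geq2$ and $\omega_J(h)\geq k$. We show that the other $h$ may be discarded.

In the terms of~\eqref{eq-mark} with $\omega_I(h)\leq1$, we undo the expansion at the primes of $J$. Their sum is then bounded by $4X_1(q)$, where $X_1(\cdot;p)$ is $|X^\flat|+w/4$ for $p\in I$ and $|X|$ otherwise. By part (1),
$$
\sum_{q\leq x}X_1(q)\ll_B(\alpha/\beta)^{w/4}\delta^{-\eps_1}\cM(x)\ll\eta\cM(x).
$$
The terms with $\omega_I(h)\geq2$ and $\omega_J(h)<k$ are bounded by $4^kX_2(q)$, where $X_2(\cdot;p)$ is $|X^\flat|+w/4$ for $p\in J$ and $|X^\flat|+w_p$ otherwise. By part (1), they contribute $\ll_{B,\alpha,k}L^{-w/16}\cM(x)$.

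\textbf{Step 4: the good terms.} For $p>x^\delta$, choose $K(\cdot;p)$ uniformly at random among the functions $K_1,\ldots,K_C$ of (A2), independently for each $p$. For $p\leq x^\delta$, put $K(b;p)=(V(b;p)-g(p))/C^2$. Then $\widetilde V^\flat(b;p)$ is the expectation of $g^\flat(p)+C^2K(b;p)$. Hence the good terms contribute to $\sum_{q\in\cQ}(\widetilde V(q)-g(q))$ the expectation of
$$
\sum_{\substack{hh'r\in\cQ\\ h\text{ good},\ r>1}}w_h\,g^\flat(h')\,C^{2\omega(r)}K(\ov{hh'};r).
$$
Insert the identity $1=\sum_{\ell\mid h,\,\ell\in I}1/\omega_I(h)$, where $\ell$ is prime, and put $z=hh'/\ell$. Since $x^\delta<\ell\leq x^\theta$, the sum becomes
$$
\sum_{r,z}c(r,z)\sum_{\substack{\ell\in I,\ \ell\nmid rz\\ \ell rz\leq x}}K(\ov{\ell z};r).
$$
The coefficients $c(r,z)$ are supported on pairs satisfying the three conditions of Theorem~\ref{th-short}. They are bounded by $(2C^2)^{\omega(rz)}$, whatever the value of $k$.

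Dropping the condition $\ell\nmid z$ costs $O(x^{1-\alpha/2})$. Split $I$ into $O(L^{A_1+1})$ intervals $(U,U']$ with $U'\leq(1+L^{-A_1})U$, and replace the condition $\ell rz\leq x$ by $rz\leq x/U$. The added terms have $x<\ell rz\leq(1+L^{-A_1})x$, so by Cauchy--Schwarz they contribute $\ll xL^{O_C(1)-A_1/2}$. By Cauchy--Schwarz and Theorem~\ref{th-short}, each interval then contributes
$$
\ll\Bigl(U\sum_{rz\leq x/U}|c(r,z)|^2\Bigr)^{1/2}(xL^{-A})^{1/2}\ll xL^{O_C(1)-A/2}.
$$
We choose $A_1$, then $A$, and then the integer $k$ given by Theorem~\ref{th-short}, so that the total is $O(xL^{-2})$. As $\cM(x)\geq x/L$, this proves~\eqref{eq-goal}.
\end{proof}

\section{Exponential sums of polynomials, local results}\label{sec-prelim}

Let $f$ be non-exceptional, let $p$ be large, and put $n=d-1\geq 2$. We identify $\ell$-adic and complex numbers by a fixed isomorphism. The normalized Fourier transform $\cF$ of $f_*\bar\Qq_\ell/\bar\Qq_\ell$ has the following properties.
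\begin{enumerate}
\item[(F1)] It is lisse of rank $n$ and pure of weight $0$ on $\Gg_m$ over $\Ff_p$. Its trace function is $W(\cdot;p)$ up to sign.
\item[(F2)] It is tame at $0$. The wild inertia group at $\infty$ acts by a sum of $n$ characters $\cL_{\psi(vX)}$ with $v\in\bar\Ff_p$.
\item[(F3)] The identity component $G^0$ of its geometric monodromy group $G$ is semisimple and acts irreducibly.
\end{enumerate}
For (F1) and (F3), which rest on~\cite{deligne,katz-esde}, see~\cite[\S5]{ks}, in particular Lemma~5.1 and Step~1 of the proof of Proposition~5.2. Property (F2) is Laumon's stationary phase principle for the Fourier transform of a tame sheaf~\cite[\S\S7.4--7.5]{katz-esde}; the $v$ are the critical values of $f$.

Let $\cE$ be lisse and pure of weight $0$ on $\Gg_m$, tame at $0$, with slopes at most $1$ at $\infty$ and no geometric coinvariants. The Euler--Poincar\'e formula gives $\dim H^1_c\leq\operatorname{rank}\cE$. By Deligne's theorem~\cite{deligne}, its trace function $t_{\cE}$ satisfies
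\begin{equation}\label{eq-rh}
\Bigl|\sum_{b\in\Ff_p^\times}t_{\cE}(b)\Bigr|\leq(\operatorname{rank}\cE)\sqrt p.
\end{equation}

Let $N$ be the normalizer of $G^0$ in $\GL_n$, modulo scalars. By Schur's lemma, the quotient of $N$ by the image of $G^0$ embeds in the finite group $\mathrm{Out}(G^0)$. So this image is the identity component $N^0$. Up to conjugacy there are finitely many possibilities for $G^0$, and hence for $N$. The arithmetic monodromy of $\cE_i=\End(\cF)^{\otimes i}$ acts through $N$, and the trace function of $\cE_i$ is $|W(\cdot;p)|^{2i}$.

\begin{lemma}\label{lm-A1}
There is $w>0$ such that, for all large $p$, we have $|W(b;p)|\geq w$ for at least five sixths of the $b\in\Ff_p^\times$. If $f$ is Sidon--Morse, then $g_\nu(p)=\kappa+O((\log p)^{-c})$ for some $c=c(\nu)>0$.
\end{lemma}

\begin{proof}
The Frobenius elements of the points of $\Ff_p^\times$ lie in a single coset of the image of $G$ in $N$. Let $\Omega$ be the intersection of this coset with a maximal compact subgroup of $N$. It is a union of connected components of that subgroup, and we give it the invariant probability measure. Let $\tau\colon\Omega\to[0,n^2]$ be the character of $\End(\Cc^n)$. Applying~\eqref{eq-rh} to the complement of the $G$-invariants in $\cE_i$, we find
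\begin{equation}\label{eq-moments}
\frac1{p-1}\sum_{b\in\Ff_p^\times}|W(b;p)|^{2i}=\int_\Omega\tau^i+O(n^{2i}p^{-1/2}),
\end{equation}
with an absolute constant.

On each component of $\Omega$ the function $\tau$ is real-analytic, and it has mean $1$ by (F3). So its zero set has measure zero. There are finitely many possibilities for the law of $\tau$. The first claim thus follows from~\eqref{eq-moments} and the Weierstrass approximation theorem.

If $f$ is Sidon--Morse, then $G^0$ is $\SL_n$ or $\Sp_n$ by a theorem of Katz~\cite[Th.~6.3]{ks}, and $N=N^0$. Approximate the H\"older function $y^{\nu/2}$ on $[0,1]$ by its Bernstein polynomial of degree $m=\lfloor\frac14\log p\rfloor$. The error is $O(m^{-c})$, and the absolute values of the coefficients add up to at most $3^m$. Taking $y=|W|^2/n^2$ and using~\eqref{eq-moments} gives the second claim.
\end{proof}

\begin{lemma}\label{lm-A2}
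For each $i\geq 0$ there is $C=C(d,i)$ such that, for all large $p$, the function $|W(\cdot;p)|^{2i}$ is a linear combination of $1$ and of at most $C$ functions that are $C$-oscillating, with coefficients bounded by $C$.
\end{lemma}

\begin{proof}
Write $\cE_i=\cE'\oplus\cE''$, where $\cE'$ is the space of $G^0$-invariants and $\cE''$ is the sum of the other isotypic components for $G^0$. Both are stable under $N$.

The monodromy of $\cE'$ factors through $N/N^0$, whose order is prime to $p$ for large $p$. So $\cE'$ is geometrically a sum of Kummer sheaves. Its trace function is then a combination of at most $n^{2i}$ Dirichlet characters, with coefficients bounded by $n^{2i}$.

We turn to $\cE''$. View $\mathfrak g=\mathrm{Lie}(G)$ as a geometric subsheaf of $\End(\cF)$. Each irreducible summand of $\mathfrak g$ is a non-zero ideal, so it has rank at least $3$. The tame geometric fundamental group of $\Gg_m$ is abelian, so this summand is wild at $\infty$. By (F2), it contains a wild character $\cL_{\psi(cX)}$, where $c\neq0$ is a difference of two of the $v$. Let $E$ be the set of elements of $\Ff_p^\times$ that are ratios of two such differences; then $|E|\leq n^4$. Write $[u]$ for multiplication by $u$. If $u'/u\notin E$, then $[u]^*\mathfrak g$ and $[u']^*\mathfrak g$ have no irreducible summand in common.

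Suppose that $u_m/u_1\notin E$ for $2\leq m\leq j$, and let $H$ be the geometric monodromy group of $\bigoplus_m[u_m]^*\cF$. Its Lie algebra is a subsheaf of $\bigoplus_m[u_m]^*\mathfrak g$ that surjects onto the first summand. By the isotypic decomposition, it contains that summand. Thus $H$ contains $G^0\times1\times\cdots\times1$. It follows that the tensor product of the sheaves $[u_m]^*\cE''$, or of their duals, has no geometric coinvariants.

Let $K=n^{-2i}t_{\cE''}$. By~\eqref{eq-rh}, the sums in Definition~\ref{def-osc}\,(ii) are at most $\sqrt p$. The case $j=1$ shows that the mean $\mu$ of $K$ satisfies $|\mu|\leq2/\sqrt p$. For $(K-\mu)/2$, the same sums are at most $(2j+1)\sqrt p\leq3^j\sqrt p$. Hence $(K-\mu)/2$ is $n^4$-oscillating.
\end{proof}

\begin{corollary}\label{cor-adm}
For $\nu>0$, the function $V(b;q)=|W(ab;q)|^\nu$ is admissible.
\end{corollary}

\begin{proof}
It is bounded at primes by the Weil bound, and Lemma~\ref{lm-A1} gives (A1). For (A2), we may assume $\eps_1\leq 1$. Approximate $y^{\nu/2}$ on $[0,n^2]$ by a polynomial $\Pi$, within $\eps_1/2$. Let $\widetilde V(b;p)$ be $\Pi(|W(ab;p)|^2)$ plus the constant that makes its mean equal to $g(p)$, and apply Lemma~\ref{lm-A2}.
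\end{proof}

\section{Proof of Theorem~\ref{th-main}}\label{sec-main}

Part (1) follows from Theorem~\ref{th-tm} and Corollary~\ref{cor-adm}.

By~\cite[Lemma~3.2]{ks}, we have $g_2(p)=1+O(p^{-1/2})$. So $g_2=1*h$, where $\sum h(n)/n$ converges absolutely to $\mathfrak S$. Dickman's theorem and dominated convergence give
$$
\sum_{\substack{q\leq x\\P^+(q)\leq x^\theta}}g_2(q)\sim\rho(1/\theta)\mathfrak Sx\qquad(0<\theta\leq1).
$$
This proves the asymptotic formula in part (2). As $\rho(2)=1-\log2$, it also proves the lower bound in~\eqref{eq-full}.

The moduli with a prime factor above $\sqrt x$ contribute
\begin{equation}\label{eq-dominant}
\sum_{\sqrt x<p\leq x}\ \sum_{m\leq x/p}V(\bar m;p)V(\bar p;m).
\end{equation}
We claim that, for any $V$ as in Theorem~\ref{th-tm},
\begin{equation}\label{eq-bdh}
\sum_{\sqrt x<p\leq x}\ \sum_{m\leq x/p}\bigl(V(\bar p;m)-g(m)\bigr)=o(\cM(x)).
\end{equation}
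By~\eqref{eq-edge}, we may restrict to $p>x^{1/2+\beta}$ for a fixed small $\beta$. Split these primes into $O(L^{A_1+1})$ sets $\mathscr P$, each consisting of the primes in an interval $(P,P']$ with $P'\leq(1+L^{-A_1})P$. As in Section~\ref{sec-tm}, replacing $m\leq x/p$ by $m\leq x/P$ costs $O(xL^{-2})$ if $A_1$ is large. By Cauchy--Schwarz, each set contributes at most
$$
\Bigl(\sum_{m\leq x/P}\sum_{(b,m)=1}V(b;m)^2\Bigr)^{1/2}
\Bigl(\sum_{m\leq x/P}\sum_{(b,m)=1}\Bigl|\sum_{\substack{p\in\mathscr P\\p\equiv b\mods m}}1-\frac{|\mathscr P|}{\varphi(m)}\Bigr|^2\Bigr)^{1/2}.
$$
The first factor is $\ll(x/P)L^{O(1)}$. Since $x/P\leq Px^{-2\beta}$, the Barban--Davenport--Halberstam theorem shows that the second is $\ll PL^{-A}$ for every $A$. This proves~\eqref{eq-bdh}.

Now take $V(b;q)=|W(ab;q)|^\nu$. By the Weil bound and~\eqref{eq-bdh}, the sum~\eqref{eq-dominant} is at most
\begin{equation}\label{eq-dom2}
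(d-1)^\nu\sum_{\sqrt x<p\leq x}\ \sum_{m\leq x/p}g_\nu(m)+o(\cM(x)).
\end{equation}
For $\nu=2$ the double sum is asymptotic to $\mathfrak Sx\log2$. This gives the upper bound in~\eqref{eq-full} and completes the proof of the theorem.

If $f$ is Sidon--Morse, then (F1)--(F3) hold by~\cite[Th.~6.3]{ks}. Lemma~\ref{lm-A1} shows that the product defining $\mathfrak S_\nu$ converges. Wirsing's theorem~\cite{wirsing} then gives
$$
\sum_{q\leq x}g_\nu(q)\sim\mathfrak S_\nu\, x(\log x)^{\kappa-1}.
$$
By partial summation, the double sum in~\eqref{eq-dom2} is asymptotic to $\Theta$ times this quantity. Since $g_\nu(p)\to\kappa$, the integers with $P^+(q)>\sqrt x$ carry a proportion $\kappa\Theta+o(1)$ of $\sum_{q\leq x}g_\nu(q)$. Corollary~\ref{cor-generic} follows.

\begin{remark}\label{rm-kl}
The normalized Kloosterman sum $q^{-1/2}S(ab,b;q)$ is twisted-multiplicative. At a large prime it comes from the pullback of the Kloosterman sheaf by $b\mapsto ab^2$. By~\cite{katz-gkm}, this sheaf satisfies (F1)--(F3) with $G=\SL_2$ and $v=\pm2\sqrt a$. The proof of Corollary~\ref{cor-generic} therefore applies to $\mu^2(q)q^{-1/2}S(a,1;q)$, with the group $\SU_2$ and with $2$ in place of $d-1$.
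\end{remark}

\section{Short sums: Proof of Theorem~\ref{th-short}}\label{sec-short}

In this section and the next, implied constants may depend on $\alpha,\beta,\delta,A,C$ and $k$.

A \emph{fraction} is an element of $\Qq/\Zz$ with squarefree denominator. We write $K(b/r)=K(b;r)$. Twisted multiplicativity says that $K(\xi+\eta)=K(\xi)K(\eta)$ for fractions with coprime denominators. If $\xi=b/r$, we put $\bar u\xi=\bar ub/r$, and we agree that $K(\bar u\xi)=0$ if $(u,r)>1$. We must bound the average of $|F(\bar z/r)|$, where
$$
F(\xi)=\frac1U\sum_{\ell\in\cU}K(\bar\ell\xi).
$$

We use three tools. First, fix $j=\lceil10/\delta\rceil$, so that $U^j\geq x^{10}$. The multiplicative large sieve, applied to a $j$-th power, gives
\begin{equation}\label{eq-ls}
\sum_{m\leq4x}\ \sum_{\substack{\chi\mods m\\ \text{primitive}}}\Bigl|\frac1U\sum_{\ell\in\cU}c_\ell\chi(\ell)\Bigr|^{2j}\ll1\qquad\text{if }|c_\ell|\leq1.
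\end{equation}

Second, for a large integer $H$, a multiple of a Fej\'er kernel gives a non-negative function
$$
\Phi_H(\theta)=\sum_{|h|<H/2}\widehat\Phi_H(h)e(h\theta),\qquad 0\leq\widehat\Phi_H(h)\ll\frac1H,
$$
such that $\Phi_H(\theta)\geq1$ for $\|\theta\|\leq2/H$.

Third, we sort the products of $k$ distinct primes of $J$ into classes with a small common multiple. Partition the primes of $J$ into blocks of consecutive primes, each with between $L^{1/3}$ and $3L^{1/3}$ elements. Two products lie in the same \emph{class} if they have the same number of prime factors in each block. For a class $\cA$, let $D$ be the product of all primes in the blocks involved. Every $u\in\cA$ divides $D$, and
\begin{equation}\label{eq-class}
|\cA|\asymp L^{k/3},\qquad \log D\ll L^{5/6},\qquad\sum_{p\mid D}\frac1p\ll\exp(-L^{1/5}).
\end{equation}
The elements of a class are within a factor $2^k$ of each other. Hence
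\begin{equation}\label{eq-classes}
\sum_{\cA}\frac{|\cA|}{\min\cA}\ll(\log L)^k\ll L.
\end{equation}

In the next two propositions a class $\cA$ is fixed. The denominator of the argument of $F$ is always required to be squarefree and coprime to $Dv$.

\begin{proposition}\label{pr-two}
Suppose that $1/2\leq N\leq M$, that $x^\eps\leq M\leq NYx^{-\eps/2}$, and that $MNY\leq x$. Then
$$
\sum_{u\in\cA}\ \sum_{\substack{v\sim Y\\ v\text{ rough}}}\ \sum_{m\sim M}\sum_{n\sim N}\Bigl|F\Bigl(\frac{\ov{uv}}{mn}\Bigr)\Bigr|\ll|\cA|^{1/2}MNY.
$$
\end{proposition}

\begin{proof}
Let $H=\lfloor MN/D\rfloor$. Write $D\,\ov{uv}/(mn)=\xi+\eta$, where $\xi$ and $\eta$ have denominators $m$ and $n$. Then $v(\xi+\eta)=(D/u)/(mn)$. So $\|v(\xi+\eta)\|\leq1/H$, and $(v,\xi,\eta)$ determines $u$. By Cauchy--Schwarz and positivity, it is enough to show that
\begin{equation}\label{eq-two}
\sum_v\sum_{\xi,\eta}\Bigl|\frac1U\sum_{\ell\in\cU}K(\ov{D\ell}\,\xi)K(\ov{D\ell}\,\eta)\Bigr|^2\Phi_H(v(\xi+\eta))\ll MNY.
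\end{equation}
Here $v\sim Y$ is rough, and $\xi$ and $\eta$ run independently over the fractions with denominators $m\sim M$ and $n\sim N$ coprime to $D$. We expand $\Phi_H$ in its Fourier series.

Consider $h=0$, and fix $\eta$. Since each $K(\cdot;p)$ has mean zero, we have $K(\cdot;m)=\sum_\chi a_\chi\chi$, where only primitive characters occur and $\sum|a_\chi|^2\leq1$. By Parseval's formula, H\"older's inequality and~\eqref{eq-ls}, the sum of the squares over $\xi$ is
$$
\ll M\sum_{m\sim M}\ \max_{\substack{\chi\mods m\\\text{primitive}}}\Bigl|\frac1U\sum_{\ell\in\cU}K(\ov{D\ell}\,\eta)\chi(\ell)\Bigr|^2\ll M^{2-1/j}.
$$
So $h=0$ contributes $\ll YH^{-1}N^2M^{2-1/j}\ll MNY$, because $D\leq M^{1/j}$.

For $h\neq0$, the integer $h'=hv$ satisfies $0<|h'|\leq HY\leq x$. It has $O(1)$ rough divisors, so it arises $O(1)$ times. Open the square in~\eqref{eq-two} and fix the two primes in $\cU$. What remains is
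$$
\ll\frac1H\sum_{|h'|\leq HY}\Bigl|\sum_\xi c_\xi e(h'\xi)\Bigr|\,\Bigl|\sum_\eta c'_\eta e(h'\eta)\Bigr|,
$$
with coefficients bounded by $1$. By Cauchy--Schwarz and the additive large sieve, this is $\ll H^{-1}(HY+M^2)MN\ll MNY$.
\end{proof}

The second proposition is proved in Section~\ref{sec-walk}.

\begin{proposition}\label{pr-three}
Suppose that $N\leq M\leq S\leq MNx^{-\eps}$, that $S\geq x^{1/5}$ and $MNS\leq x$, and that $x^\alpha/2\leq Y\leq x^\beta$. If $k\geq72j(4A+6)$, then
$$
\Sigma=\sum_{u\in\cA}\ \sum_{\substack{v\sim Y\\v\text{ prime}}}\ \sum_{\substack{m\sim M,\ n\sim N\\ mn\text{ rough}}}\ \sum_{s\sim S}\Bigl|F\Bigl(\frac{\ov{uv}}{mns}\Bigr)\Bigr|\ll\frac{|\cA|MNSY}{L^A}.
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th-short}]
Since $r>1$, the function $K(\cdot;r)$ has mean zero. By the Bombieri--Vinogradov theorem, the pairs with $r\leq x^{\alpha/3}\leq U^{1/3}$ contribute at most
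$$
\frac xU\sum_{r\leq U^{1/3}}\ \max_{(b,r)=1}\Bigl|\sum_{\substack{\ell\in\cU\\\ell\equiv b\mods r}}1-\frac{|\cU|}{\varphi(r)}\Bigr|\ll\frac{x}{L^A}.
$$
The pairs with $rz\leq x^{1-\eps}/U$ contribute $O(x^{1-\eps}L)$.

For any other pair, write $r=r_0r_1$ and $z=z_0z_1$, where $r_0$ and $z_0$ are the friable parts. Put $Q=(r_1z_1)^{1/2}x^{-\eps}$. We have $r_1z_1\geq x^{1-\beta-2\eps}$ and $z_1\geq x^\alpha$, so
$$
Q\geq x^{1/2-\beta}\geq P^+(r),\qquad Q^2\geq r_1x^{8\eps}.
$$

\textbf{Case 1.} Suppose that $r_1$ is a product of two integers not exceeding $Q$. Then $r=mn$ with $n\leq m\leq r_0Q$. This gives $m^2\leq rz_1x^{-\eps}$, and so $x^{\alpha/6}\leq m\leq nz_1x^{-\eps}$. We put $v=z_1$.

\textbf{Case 2.} Otherwise, let $s_1$ be the largest divisor of $r_1$ not exceeding $Q$. Then $r_1/s_1>Q$. It is the least divisor of $r_1$ with this property, because $r_1\leq Q^2$. It is not prime, so $r_1/s_1=mn$ with $1<n\leq m$. By minimality $m\leq Q$, and hence $m\leq s_1$. Moreover $mn/s_1=(mn)^2/r_1\geq x^{8\eps}$. With $s=r_0s_1$, we obtain
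$$
r=mns,\qquad n\leq m\leq s\leq mnx^{-7\eps},\qquad s\geq Q^{1/2},
$$
and $mn$ is rough. We let $v$ be a prime factor of $z$ in $I$.

In both cases, write $z=uvz'$, where $u$ is a product of $k$ primes of $J$. Fix $z'$, the class $\cA$ of $u$, and the intervals between consecutive powers of $2$ that contain $m,n,v$ and, in Case~2, $s$. The terms with $(r,D)>1$ form a negligible proportion of this box, by~\eqref{eq-class}. The function $\xi\mapsto K(\ov{z'}\xi)$ satisfies the same hypotheses as $K$. We may thus apply Proposition~\ref{pr-two} in Case~1, and Proposition~\ref{pr-three} with $A+6$ in place of $A$ in Case~2. If $k$ is large enough, the sum of $U|F(\bar z/r)|$ over the box is
$$
\ll\frac{x|\cA|}{z'\min\cA}\,L^{-A-6}.
$$
There are $O(L^4)$ choices of intervals. Summing over these, over $z'$, and over $\cA$ by~\eqref{eq-classes}, we obtain the theorem.
\end{proof}

\section{A random walk: Proof of Proposition~\ref{pr-three}}\label{sec-walk}

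We attach a vector to each pair of fractions, and show that few pairs of these vectors are correlated. If $\Sigma$ were large, the vectors would be correlated along the edges of a certain graph, and hence along long paths. We show that these paths reach too many vertices for that to be possible.

\subsection{Correlations}

Put $Z=MN$. Let $\cY$ be the set of pairs $y=(\xi,\eta)$ of fractions whose denominators $m\sim M$ and $n\sim N$ are rough and coprime. Then $|\cY|\ll Z^2$. Define
$$
K_y(\ell)=K(\bar\ell\xi)\ov{K(\bar\ell\eta)},\qquad
\Gamma(y,y')=\frac1U\sum_{\ell\in\cU}K_y(\ell)\ov{K_{y'}(\ell)}.
$$

\begin{lemma}\label{lm-gram}
We have $\sum_{y,y'\in\cY}|\Gamma(y,y')|^{2j}\ll Z^3$.
\end{lemma}

\begin{proof}
The sum equals $U^{-2j}\sum_{\boldsymbol\ell\in\cU^{2j}}|\sigma(\boldsymbol\ell)|^2$, where
$$
\sigma(\boldsymbol\ell)=\sum_{m,n}\prod_{p\mid m}\sigma_p(\boldsymbol\ell)\prod_{p\mid n}\ov{\sigma_p(\boldsymbol\ell)},\qquad
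\sigma_p(\boldsymbol\ell)=\sum_{b\in\Ff_p^\times}\prod_{i=1}^jK(b\bar\ell_i;p)\ov{K(b\bar\ell_{j+i};p)}.
$$
Assign to each prime $p>x^\delta$ a type, (i) or (ii), according to Definition~\ref{def-osc}.

Let $p$ be of type (ii). Then $\sigma_p(\boldsymbol\ell)\ll\sqrt p$, unless for every $i$ there is $i'\neq i$ with $\ell_i/\ell_{i'}\in E$. In that case these relations define a graph on $2j$ vertices with no isolated vertex. Such a graph has a spanning forest with at least $j$ edges. The number of these tuples is therefore $\ll U^{2j}(1/p+1/U)^j\ll U^{2j}x^{-10}$. As $|\sigma|^2\ll x^4$, we may discard them for all $p\leq2x$ simultaneously.

Write $m=m_1m_2$ and $n=n_1n_2$, where the indices $1$ and $2$ collect the primes of type (i) and (ii). Fix $m_2$ and $n_2$, and put $R=Z/(m_2n_2)$. For the remaining tuples, the primes of $m_2n_2$ give a factor $O(\sqrt{m_2n_2})$. The sum over $m_1$ and $n_1$ has the form
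$$
\sum_\chi c_\chi\,\ov{\chi(\ell_1\cdots\ell_j)}\,\chi(\ell_{j+1}\cdots\ell_{2j}),
$$
with $O(R)$ distinct primitive characters of conductor at most $4R$, and with $c_\chi\ll R$. Its square, summed over all $\boldsymbol\ell$ and divided by $U^{2j}$, is
$$
\ll R^2\sum_{\chi,\chi'}\Bigl|\frac1U\sum_{\ell\in\cU}\ov{\chi(\ell)}\chi'(\ell)\Bigr|^{2j}\ll R^3,
$$
by~\eqref{eq-ls} for each fixed $\chi$. By Minkowski's inequality, the square root of the sum in the lemma is $\ll Z^{3/2}\sum1/(m_2n_2)$. The last sum is bounded, since $m_2$ and $n_2$ are rough.
\end{proof}

\subsection{Links}

Consider the quintuples $(m,n,m',n',s)$ with $m,m'\sim M$ and $n,n'\sim N$ rough, with $s\sim S$, with $mn's$ and $m'ns$ squarefree and coprime to $D$, and with
\begin{equation}\label{eq-link}
mn'-m'n=ts
\end{equation}
for some integer $t$. Note that $|t|\leq3Z/S\leq3N$. Such a quintuple is a \emph{link} if $(mn',m'n)=1$ and $(t,D)=1$. For a link, $t$ is non-zero and coprime to $mnm'n'$.

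Given $s,m,n',t$, there are $O(1)$ choices for $(m',n)$. So there are $O(Z^2)$ quintuples. Of these, $O(SZ)$ have $t=0$, and $O(Z^2/p)$ have $t\neq0$ divisible by a given prime $p$. A common prime factor of $mn'$ and $m'n$ divides $t$, exceeds $x^\delta$, and is one of the $O(1)$ prime factors of $mn'$. By~\eqref{eq-class}, the number of quintuples that are not links is therefore
\begin{equation}\label{eq-nonlink}
\ll Z^2\exp(-L^{1/5}).
\end{equation}

The \emph{origin} and the \emph{end} of a link are the elements
$$
\Bigl(\frac{\ov{n's}}m,\frac{\ov{m's}}n\Bigr)\qquad\text{and}\qquad\Bigl(\frac{\ov{ns}}{m'},\frac{\ov{ms}}{n'}\Bigr)
$$
of $\cY$. Exchanging $(m,n)$ and $(m',n')$ reverses the link and changes $t$ to $-t$. Let $\deg(y)$ be the number of links with origin $y$.

Let $(m,n,m_i,n_i,s_i)$, for $i=1,2$, be links with parameters $t_i$ and origins $y_i$. Suppose that $\bar u_1y_1=\bar u_2y_2$ for some divisors $u_1,u_2$ of $D$. Then $u_1n_1s_1\equiv u_2n_2s_2\mods m$ and $u_1m_1s_1\equiv u_2m_2s_2\mods n$. Multiplying by $t_1t_2$ and using~\eqref{eq-link}, we deduce that
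\begin{equation}\label{eq-xi}
mn\ \text{ divides }\ \Xi=u_1m_1n_1t_2-u_2m_2n_2t_1.
\end{equation}

\begin{lemma}\label{lm-count}
We have $\sum_{y\in\cY}\deg(y)^2\ll Z^2L^6$.
\end{lemma}

\begin{proof}
We count the pairs of links satisfying~\eqref{eq-xi} with $u_1=u_2=1$. If $\Xi=0$, coprimality forces $m_1n_1=m_2n_2$ and $t_1=t_2$. There are $O(Z^2)$ such pairs.

Suppose that $\Xi\neq0$. Put $\gamma=(t_1,t_2)$ and $h=(n_1,n_2)$. Write $t_i=\gamma\tau_i$ and $n_i=hn_i^*$, and let $\tau=\max(|\tau_1|,|\tau_2|)$. The integer $\gamma h$ divides $\Xi$ and is coprime to $mn$. Hence
\begin{equation}\label{eq-plane}
m_1n_1^*\tau_2-m_2n_2^*\tau_1=\mu mn,\qquad0<|\mu|\leq8\tau/h.
\end{equation}
Fix $\gamma,h,\tau_1,\tau_2,\mu$. We use twice the following standard fact (see~\cite[Lemma~2]{hb}). A plane lattice has $\ll1+(\text{area})/(\text{covolume})$ primitive points in a centrally symmetric convex set.

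We first count the triples $(n,n_1,n_2)$. Multiply~\eqref{eq-plane} by $n$ and use $m_in\equiv mn_i\mods{t_i}$. This gives
$$
h\tau_2(n_1^*)^2\equiv\mu n^2\mods{\tau_1},\qquad-h\tau_1(n_2^*)^2\equiv\mu n^2\mods{\tau_2}.
$$
In each congruence the left-hand side and $n$ are units. So the coprime pair $(n,n_1^*)$ lies in one of $O(2^{\omega(\tau_1)})$ lattices of covolume $|\tau_1|$. Then $n_2^*$ lies in one of $O(2^{\omega(\tau_2)})$ classes modulo $\tau_2$. Since $h\leq2N$ and $\tau\leq3N$, the number of triples is
$$
\ll\frac{2^{\omega(\tau_1)}N^2}{h|\tau_1|}\cdot\frac{2^{\omega(\tau_2)}N}{|\tau_2|}.
$$

Fix such a triple. By~\eqref{eq-plane}, the primitive vector $(m,m_1,m_2)$ is orthogonal to
$$
\mathbf c=(-\mu n,\ n_1^*\tau_2,\ -n_2^*\tau_1).
$$
The last two entries of $\mathbf c$ are coprime, and $|\mathbf c|\geq\tau N/h$. Also $(m,m_1,m_2)$ is congruent modulo $\gamma$ to a multiple of $(n,n_1,n_2)$. These two conditions define a lattice of rank $2$. The cross product of a basis is a multiple of $\mathbf c$ that is divisible by $\gamma$, so the covolume is at least $\gamma|\mathbf c|$. As $\gamma\tau N\leq3M^2$, there are $\ll M^2h/(\gamma\tau N)$ choices for $(m,m_1,m_2)$.

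These data determine both links. There are $O(\tau/h)$ values of $\mu$, so the total is
$$
\ll M^2N^2\sum_{\gamma,h,|\tau_1|,|\tau_2|\leq3N}\frac{2^{\omega(\tau_1)+\omega(\tau_2)}}{\gamma h|\tau_1\tau_2|}\ll Z^2L^6.
$$
\end{proof}

\subsection{The graph}

An \emph{edge} consists of a link, an element $u\in\cA$, and a prime $v\sim Y$ that does not divide $mnm'n's$. Its origin $y$ and its end $y'$ are those of the link, multiplied by $\ov{uv}$.

In $\Sigma$, replace the absolute values by coefficients of modulus $1$, and write
$$
\frac{\ov{uv}}{mns}=\frac{\ov{uvns}}m+\frac{\ov{uvms}}n+\frac{\ov{uvmn}}s.
$$
Apply Cauchy--Schwarz with $\ell,u,v,s$ and the class of $mn$ modulo $s$ as outer variables. This removes the factor of $K$ with denominator $s$. Name the two copies of the inner variables $(m,n')$ and $(m',n)$. They give a quintuple satisfying~\eqref{eq-link}. If it is a link, the average over $\ell$ is $\Gamma(y,y')$, up to a factor of modulus $1$. By~\eqref{eq-nonlink}, we obtain
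$$
\Sigma^2\ll|\cA|YS^2\Bigl(\sum_{\text{edges}}|\Gamma(y,y')|+|\cA|YZ^2L^{-2A}\Bigr).
$$
It thus suffices to prove that
\begin{equation}\label{eq-edges}
\sum_{\text{edges}}|\Gamma(y,y')|\ll|\cA|YZ^2L^{-2A}.
\end{equation}

Put $H=\lfloor ZS/D\rfloor$, and define $\pi\colon\cY\to\Qq/\Zz$ by $\pi(\xi,\eta)=D(\xi-\eta)$. Along an edge, the components with denominator $s$ cancel in the difference below, so that
$$
\pi(y)-\pi(y')=D\Bigl(\frac{\ov{uv}}{mn's}-\frac{\ov{uv}}{m'ns}\Bigr)=\frac Du\Bigl(\frac{\bar v}{mn's}-\frac{\bar v}{m'ns}\Bigr).
$$
The reciprocity relation $\bar v/r\equiv-\bar r/v+1/(rv)\mods1$ now gives
\begin{equation}\label{eq-step}
\Bigl\|\pi(y)-\pi(y')-\frac cv\Bigr\|\leq\frac1H,\qquad c\equiv\frac Du\,t\,\ov{mnm'n'}\mods v.
\end{equation}
We call $(v,c)$ the \emph{label} of the edge. The reversed edge has label $(v,-c)$. The purpose of the factor $D$ is that $u$ does not appear in the denominator of $c/v$. Varying $u$ therefore produces many different steps with the same denominator.

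Call two edges \emph{twins} if they have the same origin, and either the same $(u,v)$ or the same label. By Lemma~\ref{lm-count}, there are $\ll|\cA|YZ^2L^6$ pairs of twins with the same $(u,v)$.

Now consider twins with the same label and with $u_1\neq u_2$. For given $u_1$ and $u_2$, the number of possible pairs of links is
$$
\sum_y\deg(u_1y)\deg(u_2y)\leq\sum_y\deg(y)^2\ll Z^2L^6.
$$
The integer $\Xi$ of~\eqref{eq-xi} is non-zero, because $u_1$ and $u_2$ divide $D$ while the other factors are coprime to $D$. Equality of the labels means that $v\mid\Xi$. Since $|\Xi|\leq x^3$ and $v>x^\alpha/2$, this leaves $O(1)$ choices of $v$. As $|\cA|\leq Y$, the total number of pairs of twins is $\ll|\cA|YZ^2L^6$.

Let $\Delta=L^{2A+6}$. Delete every edge with more than $\Delta$ twins (itself included), together with its reverse. This removes $\ll|\cA|YZ^2L^{-2A}$ edges, which is acceptable in~\eqref{eq-edges}. Let $P(y,y')$ be the number of remaining edges from $y$ to $y'$, divided by $\Delta|\cA|Y$. The matrix $P$ is symmetric and non-negative, and its row sums are at most $1$.

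\begin{lemma}\label{lm-nash}
There is $\lambda\asymp1/|\cA|$ such that every non-negative function $\phi$ on $\cY$ satisfies
$$
\|P\phi\|_2\leq\lambda\bigl(\|\phi\|_2+YH^{-1/2}\|\phi\|_1\bigr),
$$
where the norms are taken for the counting measure.
\end{lemma}

\begin{proof}
For $b\in\Zz/H\Zz$, let $\cY_b$ be the set of $y$ with $\pi(y)\in[b/H,(b+1)/H)$. Let $\phi^*(b)$ be the $\ell^2$-norm of $\phi$ on $\cY_b$. Let $\psi\geq0$ be another function, and define $\psi^*$ similarly.

The edges from $\cY_b$ to $\cY_{b'}$ with a given label form a matrix with row and column sums at most $\Delta$. Its operator norm is thus at most $\Delta$. By~\eqref{eq-step},
$$
\langle P\phi,\psi\rangle\leq\frac1{|\cA|Y}\sum_{\substack{v\sim Y\\ v\text{ prime}}}\ \sum_{c\mods v}\ \sum_{b,b'}\psi^*(b)\phi^*(b')\,\Phi_H\Bigl(\frac{b-b'}H-\frac cv\Bigr).
$$
Expand $\Phi_H$. At the frequency $h$, the sum over $v$ and $c$ equals $\sum_{v\mid h}v$. This is $O(Y^2)$ for $h=0$, and $O(Y)$ for $0<|h|\leq x$. By Parseval's formula on $\Zz/H\Zz$,
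$$
\langle P\phi,\psi\rangle\ll\frac1{|\cA|}\Bigl(\|\phi\|_2\|\psi\|_2+\frac YH\|\phi^*\|_1\|\psi^*\|_1\Bigr).
$$
We have $\|\phi^*\|_1\leq\|\phi\|_1$ and $\|\psi^*\|_1\leq\sqrt H\|\psi\|_2$. The lemma follows on taking $\psi=P\phi$.
\end{proof}

\subsection{End of the proof}

Let $T$ be the least even integer with $\lambda^T\leq1/x$. For large $x$ we have $\lambda\leq1/2$ and $T\geq4$, so $x^{-1/T}\leq\lambda^{1/2}$. The matrix $P$ does not increase $\ell^1$-norms. Iterating Lemma~\ref{lm-nash}, we see that each column of $P^T$ has $\ell^2$-norm at most $\lambda^T+YH^{-1/2}$. Since $Y\leq x^{1/100}$ and $S\geq x^{1/5}$, this gives
\begin{equation}\label{eq-hs}
\sum_{y,y'}P^T(y,y')^2\ll\frac{Z^2Y^2}H\ll\frac{ZY^2D}S\ll Zx^{-1/6}.
\end{equation}

The matrix $R(y,y')=|\Gamma(y,y')|^2$ is positive semi-definite, being the entrywise product of two Gram matrices. Also $\Tr R\leq|\cY|$. By H\"older's inequality, \eqref{eq-hs} and Lemma~\ref{lm-gram},
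\begin{align*}
\Tr(P^TR)&\leq|\cY|^{1-2/j}\Bigl(\sum_{y,y'}P^T(y,y')|\Gamma(y,y')|^j\Bigr)^{2/j}\\
&\ll Z^{2-4/j}\bigl(Zx^{-1/6}\cdot Z^3\bigr)^{1/j}=Z^2x^{-1/(6j)}.
\end{align*}
In an orthonormal basis of eigenvectors of $P$, the diagonal entries of $R$ are non-negative. Since $T$ is even, H\"older's inequality in this basis gives
$$
\Tr(PR)\leq(\Tr R)^{1-1/T}\Tr(P^TR)^{1/T}\ll Z^2\lambda^{1/(12j)}\ll Z^2L^{-k/(36j)}.
$$
Finally, by Cauchy--Schwarz, the remaining edges contribute
$$
\Delta|\cA|Y\sum_{y,y'}P(y,y')|\Gamma(y,y')|\leq\Delta|\cA|Y\bigl(|\cY|\Tr(PR)\bigr)^{1/2}\ll|\cA|YZ^2L^{2A+6-k/(72j)}.
$$
As $k\geq72j(4A+6)$, this proves~\eqref{eq-edges}, and with it Proposition~\ref{pr-three}.

\section{Remarks on the largest prime factor}\label{sec-remark}

Theorem~\ref{th-main} and~\eqref{eq-bdh} show that
$$
\sum_{q\leq x}|W(a;q)|^2=\mathfrak Sx+\sum_{\sqrt x<p\leq x}\ \sum_{m\leq x/p}\bigl(|W(a\bar m;p)|^2-1\bigr)|W(a\bar p;m)|^2+o(x).
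$$
So the expected asymptotic formula over all moduli holds if and only if the double sum is $o(x)$. When $p$ is close to $x$, this involves $W(a\bar m;p)$ only for $m$ below an arbitrarily small power of the prime $p$. We cannot handle such sums.

Admissibility alone does not decide the question. Let $0\leq c\leq(d-1)^2$. For large $p$, put $V_c(b;p)=c$ if $\bar b$ has a representative in $[1,p/\log p]$. In all other cases put $V_c(b;p)=|W(ab;p)|^2$. Only $o(p)$ values have been changed. By Lemma~\ref{lm-A1} and Corollary~\ref{cor-adm}, the function $V_c$ is admissible. Its mean at $p$ is $1+O(1/\log p)$, so the corresponding Euler product $\mathfrak S(V_c)$ converges.

For any fixed $\beta>0$ and large $x$, the first factor in~\eqref{eq-dominant} equals $c$ whenever $p>x^{1/2+\beta}$. By Theorem~\ref{th-tm}\,(2), \eqref{eq-edge} and~\eqref{eq-bdh}, it follows that
$$
\sum_{\substack{q\leq x\\P^+(q)\leq x^\theta}}V_c(q)\sim\bigl(1-\log2+c\log(2\theta)\bigr)\mathfrak S(V_c)\,x\qquad(1/2\leq\theta\leq1).
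$$
The sum of the means is given by the same formula with $1$ in place of the coefficient $c$. Any $c\neq1$ therefore proves Theorem~\ref{th-tm}\,(3). The choices $c=0$ and $c=(d-1)^2$, with $\theta=1$, attain the two constants in~\eqref{eq-full}. Improving either constant thus requires information on $W(b;p)$ that is sensitive to a set of $o(p)$ residues.

\begin{thebibliography}{99}

\bibitem{aow} S. R. Allen, R. O'Donnell and D. Witmer, \emph{How to refute a random CSP}, Proc. 56th IEEE FOCS (2015), 689--708.

\bibitem{bg} J. Bourgain and A. Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $\SL_2(\Ff_p)$}, Ann. of Math. 167 (2008), 625--642.

\bibitem{deligne} P. Deligne, \emph{La conjecture de Weil, II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{sop} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{A study in sums of products}, Phil. Trans. R. Soc. A 373 (2015), 20140309.

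\bibitem{fm} \'E. Fouvry and Ph. Michel, \emph{Sommes de modules de sommes d'exponentielles}, Pacific J. Math. 209 (2003), 261--288.

\bibitem{fried} M. Fried, \emph{On a conjecture of Schur}, Michigan Math. J. 17 (1970), 41--55.

\bibitem{hb} D. R. Heath-Brown, \emph{Diophantine approximation with square-free numbers}, Math. Z. 187 (1984), 335--344.

\bibitem{hooley} C. Hooley, \emph{On the distribution of the roots of polynomial congruences}, Mathematika 11 (1964), 39--49.

\bibitem{ik} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, AMS Colloquium Publ. 53, 2004.

\bibitem{jl} Y. Jiang and Y.-K. Lau, \emph{Mixed moments of arithmetic functions and Kloosterman sums}, arXiv:2610.10372.

\bibitem{katz-gkm} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Studies 116, Princeton, 1988.

\bibitem{katz-esde} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton, 1990.

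\bibitem{ks} E. Kowalski and K. Soundararajan, \emph{Exponential sums, twisted multiplicativity and moments}, arXiv:2107.06527 (numbering as in the version of July 2021).

\bibitem{sx} P. Sarnak and X. Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. 64 (1991), 207--227.

\bibitem{shiu} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. reine angew. Math. 313 (1980), 161--170.

\bibitem{sono} K. Sono, \emph{An improvement of the logarithmic factor in Kuznetsov's bound for sums of Kloosterman sums}, arXiv:2612.43243.

\bibitem{wirsing} E. Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen}, Math. Ann. 143 (1961), 75--102.

\bibitem{xi} P. Xi, \emph{Horizontal moments of Kloosterman sums and a density version of sieves}, arXiv:2610.11083.

\end{thebibliography}

\end{document}
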